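# The two-sample and finite-population Dvoretzky–Kiefer–Wolfowitz–Massart inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-sided two-sample Kolmogorov–Smirnov statistic satisfies $\mathbb P(D^+_{m,n}\ge d)\le\exp\{-2mnd^2/(m+n+1)\}$ for all $m,n\ge1$ and $d>0$. This gives the Dvoretzky–Kiefer–Wolfowitz–Massart inequality for sampling without replacement conjectured by Greene and Wellner. It also answers Serfling's 1974 question about the finite-population correction in his inequality. For $m\ne n$ we then remove the "$+1$" from the two-sided bound. Together with the finite computation published by Wei and Dudley, this proves their conjecture.

## 1. Introduction

Let $Z_1,\dots,Z_N$ be exchangeable real random variables, where $N=m+n$. Let $F_m$ and $G_n$ be the empirical distribution functions of the first $m$ and the last $n$ of them. Put
$$D^+_{m,n}=\sup(F_m-G_n),\qquad D_{m,n}=\sup|F_m-G_n|.$$
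This covers two independent samples from one distribution. It also covers a sample drawn without replacement from a finite population, together with its complement.

### Previous results

**One sample.** For an i.i.d. sample from $F$, Dvoretzky, Kiefer and Wolfowitz [2] proved that $\mathbb P(\sqrt m\sup|F_m-F|\ge z)\le Ce^{-2z^2}$. Massart [10] obtained the sharp constant $C=2$. Reeve [11] gave a short martingale proof, which Le Boudec [8] simplified.

**Sampling without replacement.** Draw $m<N$ values from a population of $N$ numbers in $[0,1]$ with mean $\mu$. Serfling [13] proved that the sample mean satisfies
$$\mathbb P\big(\sqrt m(\bar X_m-\mu)\ge\lambda\big)\le e^{-2\lambda^2/\tau}\tag{1}$$
with $\tau=1-(m-1)/N$. He asked whether one can take the factor $\tau=(N-m)/(N-1)$ that appears in the variance.

Bardenet and Maillard [1] obtained $\tau=(1-m/N)(1+1/m)$. Lee and Kim's inequality for weighted sums [9] gives $\tau=(1-m/N)(1+\frac3{2N}+O(N^{-2}))$. Serfling's question motivated the hypergeometric bounds of Greene and Wellner [6], which carry prefactors and restrict the parameters.

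In [7], Greene and Wellner conjectured much more: that the bound with $\tau=(N-m)/(N-1)$ holds for the supremum of the empirical process, possibly with leading constant one. In two-sample form, their conjecture is
$$\mathbb P\big(\sqrt{mn/N}\,D^+_{m,n}\ge z\big)\le\exp\big(-2\tfrac{N-1}{N}z^2\big).\tag{2}$$
They proved (2) for $m=n$, where the reflection formula of Gnedenko and Korolyuk [5] is available. In that case Dümbgen improved $(N-1)/N$ to $N/(N+1)$; see [7].

**Two samples.** Wei and Dudley [15] studied the exact analogue of Massart's inequality:
$$\mathbb P\big(\sqrt{mn/N}\,D_{m,n}\ge z\big)\le2e^{-2z^2}\qquad\text{for all }z>0.\tag{3}$$
For continuous distributions and $m=n$, they showed that (3) holds if and only if $n\ge458$. For $m<n$, it fails when $n\le3$, and they verified it by computer when $4\le n\le200$. They conjectured that it holds for all $m<n$ with $n\ge4$.

For general $m,n$, combining two one-sample inequalities gives the exponent $-2z^2$ with a prefactor that grows linearly in $z$. See Underwood and Paillusson [14] and, for conformal $p$-values, Gazin, Blanchard and Roquain [4].

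### New results

**Theorem 1.** For all $m,n\ge1$ and $d>0$,
$$\mathbb P(D^+_{m,n}\ge d)\le\exp\Big(-\frac{2mn\,d^2}{m+n+1}\Big).$$

Since $N/(N+1)>(N-1)/N$, this proves (2).

The denominator cannot be replaced by $m+n+a$ for any constant $a<1$. Indeed, for $m=n$, $d=1/n$ and no ties, the probability is $n/(n+1)=\exp\{-2/(2n+1)+O(n^{-3})\}$.

**Theorem 2.** If $m\ne n$, $\max(m,n)>200$ and $z\ge\sqrt{(\log2)/2}$, then
$$\mathbb P\big(\sqrt{mn/N}\,D^+_{m,n}\ge z\big)\le e^{-2z^2}.$$
Consequently, (3) holds whenever $m\ne n$ and $\max(m,n)\ge4$.

The last assertion is the Wei–Dudley conjecture. For $\max(m,n)>200$ it follows from the first assertion by a union bound, because (3) is trivial for smaller $z$. For $\max(m,n)\le200$ it is the computation in [15]. Nothing else in this paper relies on a computer.

Thus the textbook critical value $\sqrt{\frac{m+n}{2mn}\log\frac2\alpha}$ gives a test of level at most $\alpha$ for all these sample sizes.

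**Corollary 3.** Let $F$ be the distribution function of a population of $N$ real numbers, and let $F_m$ be that of a sample of size $m<N$ drawn without replacement. Put
$$\tau=\Big(1-\frac mN\Big)\Big(1+\frac1N\Big)<\frac{N-m}{N-1}.$$
For all $\lambda>0$,
$$\mathbb P\big(\sqrt m\,\sup(F_m-F)\ge\lambda\big)\le e^{-2\lambda^2/\tau},$$
and the same bound holds for $F-F_m$. If the population lies in $[0,1]$, then (1) holds with this $\tau$. In particular, Serfling's question has a positive answer.

*Proof.* Let $G_n$ be the distribution function of the unsampled values. Then $F_m-F=(n/N)(F_m-G_n)$. Apply Theorem 1, with the two samples in either order. For (1), use $\bar X_m-\mu=\int_0^1(F-F_m)\le\sup(F-F_m)$. ∎

### Method

The problem is to bound the probability that a random lattice path crosses a line. There is no reflection principle when $m\ne n$, but we can still place an image of the origin at the nonlattice point $(md,-nd)$. This gives a reverse supermartingale with the correct quadratic term in the exponent.

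The image alone leaves a cubic error of the wrong sign. We cancel it with a second factor, a discrete analogue of the martingale used by Reeve [11].

Theorem 2 needs a further gain. When the sample sizes differ by a factor of at least two, it comes from the asymmetry of the path. Otherwise it comes from the overshoot at the line.

## 2. Lattice paths and small deviations

Sort the observations, breaking ties at random. Take a horizontal step for each observation of the first sample and a vertical step for each observation of the second. This gives a uniformly random path from $(0,0)$ to $(m,n)$, and $D^+_{m,n}$ is at most the maximum of $i/m-j/n$ over the points $(i,j)$ of the path.

The map $(i,j)\mapsto(n-j,m-i)$ shows that the law of this maximum is symmetric in $m$ and $n$. We therefore assume $m\le n$ and $0<d\le1$. Set
$$p=\frac mN,\qquad q=\frac nN,\qquad\theta=q-p,\qquad\rho=\frac nm,\qquad S=N+1,$$
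$$k=md,\qquad K=nd,\qquad L=K+k=Nd,\qquad c=K-k=\theta L.$$
Let $P$ be the probability that the path meets
$$\mathcal R=\{(i,j):j\le\rho i-K\}.$$
For Theorem 1 we must show that $P\le e^{-2kK/S}$. Binomial coefficients with real arguments are defined through the gamma function.

**Lemma 4.** If $k\le1$ and $w=kK/S$, then
$$P\le\frac{1-w}{1+w}\le\exp\big(-2w-\tfrac23w^3\big).$$

*Proof.* The function
$$B(i,j)=\frac{j+K-\rho i}{i+j+K}\binom{i+j+K}{i}=\binom{i+j+K}{i}-(1+\rho)\binom{i+j+K-1}{i-1}$$
satisfies $B(i,j)=B(i-1,j)+B(i,j-1)$ for $i,j\ge1$. It equals $1$ when $i=0$. It is nonpositive on $\mathcal R$, which contains $(i,0)$ for every $i\ge1$. By induction, at least $B(i,j)$ paths from the origin to $(i,j)$ avoid $\mathcal R$. Hence, with $y=2m/(m+1)$,
$$1-P\ge\frac KN\prod_{l=1}^{m-1}\Big(1+\frac K{n+l}\Big)\ge\frac KN\prod_{l=1}^{m-1}\Big(1+\frac1{m+l}\Big)^k=\frac KN\,y^k.$$

The function $k\mapsto y^k(S+\rho k^2)/k$ equals $2N$ at $k=1$. On $(0,1]$ its logarithmic derivative is
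$$\log y-\frac1k+\frac{2\rho k}{S+\rho k^2}\le(y-1)-1+\frac2{m+1}=0.$$
It is therefore at least $2N$ on $(0,1]$. This gives $1-P\ge2kK/(S+kK)=2w/(1+w)$. The second inequality of the lemma follows from the power series of the logarithm. ∎

In Sections 3–5 we assume $k>1$. Then
$$m\ge2,\qquad n\ge2\rho,\qquad K>\rho,\qquad L>1/p\ge2.\tag{4}$$

## 3. A reverse supermartingale

Run the path backwards from $(m,n)$. From $(i,j)$ it moves to $(i-1,j)$ with probability $i/(i+j)$, and otherwise to $(i,j-1)$. It can enter $\mathcal R$ only by a vertical step, hence only at a point
$$(l,j_l),\qquad j_l=\lfloor\rho l-K\rfloor,\qquad k\le l\le m.$$
Let $\pi_l$ be the probability that its first entry is at $(l,j_l)$, so that $P=\sum_l\pi_l$. Let $\omega_l=\rho l-K-j_l\in[0,1)$ be the overshoot.

For real $i\ge k$ and $j\ge0$, and a parameter $\beta\ge0$, define
$$h(i,j)=\binom{i+j+c}{i-k}\Big/\binom{i+j}{i},\qquad H(i,j)=h(i,j)\Big(1+\frac\beta{i+j+c}\Big)^{i-k}.$$
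Put $H(i,j)=0$ for $i<k$.

**Lemma 5.** If $0\le\beta\le K^2$, then $\sum_l\pi_lH(l,j_l)\le H(m,n)$.

*Proof.* Let $g(i,j)=\binom{i+j}iH(i,j)$. We show that $g(i-1,j)+g(i,j-1)\le g(i,j)$ at lattice points outside $\mathcal R$, where terms outside the quadrant are zero. Then $H$ is a supermartingale along the backward path until it enters $\mathcal R$, and optional stopping proves the lemma.

For $i<k$ all three terms vanish. Otherwise $j\ge1$. Put $a=i-k$ and $\sigma=i+j+c\ge K+1$.

If $a\ge1$, the arithmetic–geometric mean inequality with weights $(a-1)/a$ and $1/a$ gives
$$\frac{g(i-1,j)+g(i,j-1)}{\binom\sigma a}=\Big(1+\frac\beta{\sigma-1}\Big)^{a-1}\Big(1+\frac{\beta(\sigma-a)}{\sigma(\sigma-1)}\Big)\le\Big(1+\frac\beta\sigma\Big)^a.$$

If $0\le a<1$, then $g(i-1,j)=0$. Since $\beta\le\sigma(\sigma-1)$,
$$\frac{g(i,j-1)}{g(i,j)}=\Big(1-\frac a\sigma\Big)\Big(1+\frac\beta{(\sigma-1)(\sigma+\beta)}\Big)^a\le\Big(1-\frac a\sigma\Big)\Big(1+\frac1\sigma\Big)^a\le1.\qquad∎$$

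Let $\psi=\Gamma'/\Gamma$. Since $\psi'$ is positive and decreasing,
$$\eta(i,y):=-\partial_y\log h(i,y)=\int_0^K\psi'(y+1+s)\,ds-\int_0^c\psi'(i+y+1+s)\,ds>0.\tag{5}$$
Define the overshoot gain
$$\gamma_l=\int_{j_l}^{j_l+\omega_l}\eta(l,y)\,dy\ge0.$$
The second factor of $H$ is also nonincreasing in $j$, so $H(l,j_l)\ge e^{\gamma_l}H(l,j_l+\omega_l)$.

Parametrize the boundary of $\mathcal R$ as $(k+pT,qT)$ for $0\le T\le T_1:=N-L$. For $0\le\beta\le K^2$, Lemma 5 gives
$$\sum_l\pi_le^{\gamma_l}\le\exp\Big(-\min_{0\le T\le T_1}\big\{f(T)-f(T_1)+J+v(T)\big\}\Big),\tag{6}$$
where
$$f(T)=\log h(k+pT,qT),\qquad J=\log\frac{h(m,n-K)}{h(m,n)},$$
$$v(T)=pT\log\Big(1+\frac\beta{T+K}\Big)-pT_1\log\Big(1+\frac\beta{N+c}\Big).$$

## 4. Three estimates

We estimate $f$, $J$ and $v$ in turn. Write $\operatorname{shc}y=(\sinh y)/y$ and $b(u)=u/(e^u-1)$. We use the standard formula
$$\psi'(s+1)=\int_0^\infty e^{-su}b(u)\,du=\int_0^\infty\frac{e^{-(s+1/2)u}}{\operatorname{shc}(u/2)}\,du.\tag{7}$$
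The integral of $e^{-su}$ over an $s$-interval of length $r$ and midpoint $\bar s$ is $r\operatorname{shc}(ru/2)e^{-\bar su}$.

**Lemma 6.** Put $U=T+(L+1)/2$ and $s_0=(1+pq)/(3pq)$. For $T\ge0$,
$$-f'(T)\ge\frac{kKc}{3U^3}+\frac\theta2\int_T^{T+L}\frac{(s-s_0)_+}{s^3}\,ds.$$

*Proof.* Let $\chi(s)=s^2\psi'(s+1)$ and $\Xi(s)=\chi(qs)-\chi(ps)-\theta\chi(s)$. We have
$$e^{f(T)}=\frac{\Gamma(T+K+1)\,\Gamma(p(T+L)+1)\,\Gamma(qT+1)}{\Gamma(T+k+1)\,\Gamma(pT+1)\,\Gamma(q(T+L)+1)}.$$
Differentiating gives
$$-f'(T)=\int_T^{T+L}\frac{\Xi(s)}{s^2}\,ds+\Big\{\theta\int_T^{T+L}\psi'(s+1)\,ds-\int_{T+k}^{T+K}\psi'(s+1)\,ds\Big\}.\tag{8}$$

*The first term.* With $y=u/2$,
$$b''(u)=\frac{y\coth y-1}{2\sinh^2y}\in(0,\tfrac16],\qquad\int_0^\infty b''(u)\,du=\tfrac12.$$
Integrating (7) by parts twice gives $\chi(s)=s-\int_0^\infty(1-e^{-su})b''(u)\,du$. Therefore
$$\Xi(s)=\int_0^\infty\big[\theta-(\theta e^{-su}+e^{-psu}-e^{-qsu})\big]b''(u)\,du.$$
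The square bracket equals $2e^{-su/2}\{\theta\sinh(su/2)-\sinh(\theta su/2)\}\ge0$, so $\Xi\ge0$. The expression in round brackets is nonnegative, so $b''\le1/6$ gives
$$\Xi(s)\ge\frac\theta2-\frac\theta{6s}\Big(1+\frac1{pq}\Big).$$
Thus $\Xi(s)\ge\frac\theta2(1-s_0/s)_+$.

*The second term.* By (7), the expression in braces in (8) equals
$$\int_0^\infty e^{-Uu}\,\frac{\theta\sinh(Lu/2)-\sinh(\theta Lu/2)}{\sinh(u/2)}\,du.$$
Comparing power series, and using $6\cdot4^j\ge(2j+2)(2j+3)$, we get for $y\ge0$
$$\theta\sinh y-\sinh\theta y\ge\theta(1-\theta^2)(\sinh y-y)\ge4\theta pq\,\frac{y^3}6\operatorname{shc}(y/2).$$
Take $y=Lu/2\ge u$. The fraction in the integral is then at least $kKc\,u^2/6$, so the integral is at least $kKc/(3U^3)$. ∎

From now on, put $M=N+\frac12$ and $Y=n+\frac12$.

**Lemma 7.** We have
$$\frac J{kK}\ge\frac n{YM}\Big[1+\frac{2K^2-1}{12}\Big(\frac1{Y^2}+\frac1{YM}+\frac1{M^2}\Big)\Big]+\frac1{M+c/2}.$$

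*Proof.* Rewrite (5) as
$$\eta(m,y)=\int_0^K\big[\psi'(y+1+s)-\psi'(m+y+1+s)\big]ds+\int_c^K\psi'(m+y+1+s)\,ds.$$
Integrating over $n-K\le y\le n$ and using (7), we obtain
$$J=\int_0^\infty\frac{K^2(e^{-Yu}-e^{-Mu})\operatorname{shc}^2(\frac{Ku}2)+kKe^{-(M+c/2)u}\operatorname{shc}(\frac{Ku}2)\operatorname{shc}(\frac{ku}2)}{\operatorname{shc}(u/2)}\,du.$$
Since $K\ge1$, the second summand contributes at least $kK/(M+c/2)$.

For the first summand we use
$$\operatorname{shc}^2(Ky)\ge\big(1+(2K^2-1)y^2/6\big)\operatorname{shc}y.$$
To verify this, compare the coefficients of $y^{2j}/(2j+1)!$. They are $4^jK^{2j}/(j+1)$ on the left and $1+(2K^2-1)j(2j+1)/3$ on the right. They agree for $j=0,1$. For $j\ge2$, use $K^{2j}\ge2K^2-1\ge1$ and $4^j/(j+1)\ge1+j(2j+1)/3$.

The first summand therefore contributes at least
$$K^2\Big[\frac1Y-\frac1M+\frac{2K^2-1}{12}\Big(\frac1{Y^3}-\frac1{M^3}\Big)\Big].$$
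Finally, $K^2(1/Y-1/M)=kKn/(YM)$. ∎

We now choose $\beta$. Set
$$T_0=\frac{N-L}2,\qquad\sigma_0=T_0+K=\frac{N+c}2,\qquad\ell_1=\frac{8\sigma_0Lc}{3S^3},$$
$$\Phi_0=J+\frac{kKc}6\Big(\frac4{S^2}-\frac1{(M-L/2)^2}\Big)-\frac{pT_0\ell_1^2}4.$$
Note that
$$\ell_1\le\tfrac43\theta(1+\theta d)d^2.\tag{9}$$

**Lemma 8.** Let $\kappa\ge0$ and $\ell_2=\kappa/(pK\sigma_0)$. Suppose that
$$-f'(T)\ge\frac{kKc}{3U^3}+\frac\kappa{(T+K)^2}\quad(T\ge0),\qquad\ell_1+\ell_2\le d\log\rho.$$
Then $\sum_l\pi_le^{\gamma_l}\le e^{-\Phi_0-\Phi_1}$, where
$$\Phi_1=\kappa\Big(\frac2{N+c}-\frac1{N-k}\Big)-\frac{pT_0}4\ell_2(2\ell_1+\ell_2).$$
The hypotheses always hold for $\kappa=0$. Hence
$$P+\sum_l\pi_l\gamma_l\le e^{-\Phi_0}.\tag{10}$$

*Proof.* Let $Q(T)=kKc/(6U^2)+\kappa/(T+K)+v(T)$. Integrating the hypothesis on $f'$ from $T$ to $T_1$ gives
$$f(T)-f(T_1)+v(T)\ge Q(T)-\frac{kKc}{6(M-L/2)^2}-\frac\kappa{N-k}.\tag{11}$$
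The function
$$(T+K)^2Q'(T)=p\int_0^\beta(K+s)\Big(\frac{T+K}{T+K+s}\Big)^2ds-\kappa-\frac{kKc\,(T+K)^2}{3U^3}$$
is nondecreasing in $T$, because $2U\le3(T+K)$. Thus any stationary point of $Q$ is a global minimum.

At $T_0$ we have $U=S/2$. Choose $\beta\ge0$ so that $Q'(T_0)=0$, that is,
$$p\int_0^\beta\frac{K+s}{(\sigma_0+s)^2}\,ds=\frac{8kKc}{3S^3}+\frac\kappa{\sigma_0^2}.$$
This is possible because the integral diverges as $\beta\to\infty$.

Put $\ell=\log(1+\beta/\sigma_0)$. Since $(K+s)/(\sigma_0+s)\ge K/\sigma_0$, the left side is at least $pK\ell/\sigma_0$. Hence $\ell\le\ell_1+\ell_2$. As $\sigma_0\le n$,
$$\beta\le n(\rho^d-1)\le K(\rho-1)\le K^2,$$
so (6) applies. Moreover,
$$v(T_0)=-2pT_0\log\cosh(\ell/2)\ge-\frac{pT_0}4(\ell_1+\ell_2)^2.$$
Using $Q(T)\ge Q(T_0)$ in (11) proves the first assertion.

For $\kappa=0$, the first hypothesis follows from Lemma 6. The second follows from (9), because
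$$\log\rho\ge2\theta+\tfrac23\theta^3=\tfrac43\theta(1+\theta)+\tfrac23\theta(1-\theta)^2.\qquad∎$$

## 5. Proof of Theorem 1

By Lemma 4 and (10), it suffices to show that $\Phi_0\ge2kK/S$ when $k>1$. Put
$$x=\frac LM\in(0,1),\qquad A(x)=\frac{4-x}{6(2-x)^2},\qquad\zeta=\Big(1-\frac1{2K^2}\Big)\Big(1-\frac{1+2p}{2n+1}\Big).$$

**Step 1: cancelling the cubic terms.** Let $r=qM/Y=1-p/(2n+1)$. The term containing $2K^2-1$ in Lemma 7 equals
$$\frac{x^2}M\cdot\frac nY\Big(1-\frac1{2K^2}\Big)\frac{r^2+qr+q^2}6\ \ge\ \frac{x^2}M\cdot\zeta\,\frac{1+q+q^2}6.$$
We also have
$$\frac1{M+c/2}=\frac1M-\frac c{2M^2}+\frac{x^2}M\cdot\frac{\theta^2}{4+2\theta x},\qquad\frac c{6(M-L/2)^2}=\frac c{6M^2}+\frac{x^2}M\,\theta A(x),$$
and
$$\frac{pT_0\ell_1^2}{4kK}=\frac{2c^2(N-L)(N+c)^2}{9qS^6}\le\frac{x^2}M\cdot\frac{2\theta^2}{9q}(1-x)(1+\theta x)^2.$$
In the resulting lower bound for $\Phi_0/(kK)$, the terms without the factor $x^2/M$ add up to
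$$\frac n{YM}+\frac1M-\frac{2c}3\Big(\frac1{M^2}-\frac1{S^2}\Big)\ge\frac2S+\frac{n-m}{2YMS}-\frac{2c}{3M^2S}\ge\frac2S-\frac c{6M^3}.$$
The last step uses $n-m\ge c$ and $Y\le M$. Altogether,
$$\Phi_0\ge kK\Big(\frac2S+\frac{Cx^2}M\Big),\tag{12}$$
where
$$C=\frac{7+4\theta+\theta^2}{24}+\frac{\theta^2}{4+2\theta x}-\theta A(x)-\frac{2\theta^2}{9q}(1-x)(1+\theta x)^2-\varepsilon,\tag{13}$$
$$\varepsilon=(1-\zeta)\frac{1+q+q^2}6+\frac\theta{6L}.$$

**Step 2: $C$ is positive.** The power series $A(x)=\frac16+\frac x8+\frac{x^2}{12}+\cdots$ has positive coefficients, and $A(1)=\frac12$. Hence $A(x)\le\frac16+\frac x8+\frac{x^2}{12}+\frac{x^3}8$, and
$$A(x)+\tfrac29(1-x)(1+x)^2\le\frac{28+25x-10x^2-7x^3}{72}<\frac{13}{24}.$$
For the last inequality, note that the cubic has its maximum on $[0,1]$ at $x=5/7$. Since $\theta\le q$ and $4+2\theta x\le6$, we obtain
$$C\ge\frac{7-9\theta+5\theta^2}{24}-\varepsilon.\tag{14}$$

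By (4) and $p\le1/2$,
$$\frac1{2K^2}\le2p^2,\qquad\frac{1+2p}{2n+1}\le\frac{p(1+2p)}{4-3p}\le\frac{4p}5,\qquad\frac1L\le p.$$
Consequently,
$$(1-\zeta)(1+q+q^2)\le p(0.8+2p-1.6p^2)(3-3p+p^2)\le p(2.4+3.6p-6.6p^2)\le3p.$$
Thus $\varepsilon\le p/2+\theta p/6=(6-4\theta-2\theta^2)/24$, and (14) gives
$$C\ge\frac{1-5\theta+7\theta^2}{24}>0.$$
By (12), Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Assume $m<n$, $n\ge201$ and
$$z^2=\frac{kK}N=pqNd^2\ge\tfrac12\log2>0.3465.$$
We must show that $P\le e^{-2z^2}$.

If $k\le1$, apply Lemma 4. Here $w>0.34$, so $w^2\ge3/N$ and $2w+\frac23w^3\ge2w(1+1/N)=2z^2$. We may therefore assume $k>1$, and so $N\ge203$.

### 6.1 Reduction to moderate deviations

By (12), the deficit $\Delta=2z^2-\Phi_0$ satisfies
$$\Delta\le\frac{z^2}M(2-CNx^2).\tag{15}$$
If $CNx^2\ge2$, then (10) finishes the proof. Assume from now on that $CNx^2<2$.

We have $K^2\ge kK>70$ and $L\ge2\sqrt{kK}>16.7$. Hence $1-\zeta\le\frac1{140}+\frac2{403}$ and $\varepsilon\le0.007+0.01\theta$. By (14), $C>0.1$, and therefore $x<1/3$.

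It follows that $A(x)\le0.22$ and $4+2\theta x\le14/3$. Also $(1-x)(1+\theta x)^2\le1+\theta/3$. Substituting in (13),
$$C\ge0.2846-0.0634\,\theta+0.2559\,\theta^2-\frac{2\theta}9\Big(1+\frac\theta3\Big)\frac\theta q.$$
Using $\theta/q\le1$, we get
$$C\ge0.2846-0.2857\,\theta+0.1818\,\theta^2>\tfrac16.\tag{16}$$
If $\theta\le1/3$, then $\theta/q\le1/2$, and
$$C\ge0.2846-0.1746\,\theta+0.2188\,\theta^2>\tfrac14.\tag{17}$$

### 6.2 The case $n\ge2m$

Here $\theta\ge1/3$ and $q\ge2/3$. We use the integral term of Lemma 6.

By (16), $Nx^2<12$, so $d=x(1+\frac1{2N})<0.245$. Since $pqL=z^2/d$,
$$\frac{s_0}L=\frac d{3z^2}+\frac1{3L}<0.26.$$
We claim that for all $T\ge0$,
$$\int_T^{T+L}\frac{(s-s_0)_+}{s^3}\,ds\ge\frac L{(T+L)^2}.$$
For $T\le s_0$, the integral equals $(T+L-s_0)^2/\{2s_0(T+L)^2\}$, and $(L-s_0)^2\ge2s_0L$. For $T\ge s_0$, it equals
$$\frac L{(T+L)^2}\Big(1+\frac{L-s_0}T-\frac{s_0L}{2T^2}\Big),$$
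and the bracket is at least $1$. This proves the claim.

Since $T+K\ge q(T+L)$, the first hypothesis of Lemma 8 holds with $\kappa=q^2c/2$. For this value,
$$\ell_2=\frac{q\theta}{2p\sigma_0}\le\frac{q^2\theta d^2}{z^2}\le2.89\,q^2\theta d^2.$$
With (9), this gives $\ell_1+\ell_2\le4.6\,\theta d^2\le2\theta d\le d\log\rho$. So the second hypothesis also holds.

Next, $pT_0\ell_2=\kappa T_0/(K\sigma_0)\le\kappa/\{Nqd(1+\theta d)\}$. Hence
$$\frac{N\Phi_1}\kappa\ge\frac2{1+\theta d}-\frac1{1-pd}-\theta d\Big(\frac2{3q}+0.7225\,q\Big)\ge1-d(3.5\,\theta+1.1\,p).$$
Since $d<0.245$ and $\theta=1-2p$, the right side is at least $0.14+1.44p$. This is at least $1.86p$, because $p\le1/3$. Therefore
$$\Phi_1\ge0.93\,pq^2\theta d\ge0.25\,pq^{3/2}d.$$

On the other hand, (15) and (16) give
$$\Delta\le pqd\cdot x\Big(2-\frac{Nx^2}6\Big)\le\frac{8pqd}{3\sqrt N}=\frac{8pq^{3/2}d}{3\sqrt n}\le0.19\,pq^{3/2}d.$$
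Thus $\Phi_0+\Phi_1\ge2z^2$, and Lemma 8 gives $P\le e^{-2z^2}$.

### 6.3 The case $m<n<2m$

Here $\theta<1/3$, $m\ge101$, $N\ge302$, $pqN>67$ and $K>10$. By (17), $Nx^2<8$, so $d<0.164$. We show that the overshoot term in (10) covers the deficit.

Let $W$ be the set of integers $l$ with
$$0.3+1/N\le l/m-qd\le0.7.$$
It consists of $\nu$ consecutive integers, where $0.4m-1.5\le\nu\le m/2$. For $l\in W$ write
$$j=j_l,\qquad t=\frac{l+j}N\in[0.3,0.7],\qquad d_l=d+\frac{\omega_l}n<0.169.$$
Then $l/m=t+qd_l$ and $j/n=t-pd_l$. Both numbers lie in $[0.187,0.813]$, and at least one of them lies in $[0.3,0.7]$.

**(a) The probability of passing through $(l,j)$.** Each of $l$, $m-l$, $j$ and $n-j$ is at least $18$. We use Stirling's formula in the form $1\le a!/(\sqrt{2\pi a}\,(a/e)^a)\le e^{1/(12a)}$ [12]. Together with $l(m-l)\le m^2/4$ and $j(n-j)\le n^2/4$, it shows that this probability is
$$\frac{\binom ml\binom nj}{\binom N{l+j}}\ge\frac{4e^{-5/216}}{\sqrt{2\pi}}\sqrt{\frac{t(1-t)}{pqN}}\,e^{-I}\ge1.55\sqrt{\frac{t(1-t)}{pqN}}\,e^{-I}.$$
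Here $I=m\operatorname{kl}(l/m,t)+n\operatorname{kl}(j/n,t)$, and $\operatorname{kl}$ is the Bernoulli relative entropy.

The function $\varphi(t)=1/(t(1-t))$ is convex, so
$$\operatorname{kl}(t+s,t)=s^2\int_0^1(1-u)\varphi(t+us)\,du\le s^2\big(\tfrac13\varphi(t)+\tfrac16\varphi(t+s)\big).$$
Now $\varphi(0.7)<4.77$, $\varphi(0.813)<6.58$ and $p,q\le2/3$. Therefore
$$I\le pqNd_l^2\Big[\frac{4.77}3+\frac16\Big(\frac23\cdot6.58+\frac13\cdot4.77\Big)\Big]\le2.6\,pqNd_l^2.$$
Since $\sqrt{pqN}\,d_l\le z+\sqrt{p/n}\le z+0.05$, we get
$$I\le2.6(z+0.05)^2\le2.75z^2+0.12.\tag{18}$$

**(b) The probability of not returning.** We use the cycle argument of Dvoretzky and Motzkin [3]. Suppose that $R$ real numbers, each at most $1$, have sum $s>0$. Then at least $s$ of their $R$ cyclic shifts have all partial sums positive.

To see this, extend the sequence periodically. Let $\Sigma_i$ be its partial sums and let $\Sigma_i^*=\min_{i'\ge i}\Sigma_{i'}$. Over one period, $\Sigma^*$ increases by $s$. It increases from $i$ to $i+1$ only if all later partial sums exceed $\Sigma_i$, and then by at most $1$.

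In forward time, $\pi_l$ is the probability that $(l,j)$ is the last point of the path in $\mathcal R$. From $(l,j)$, the path moves to $(l,j+1)\notin\mathcal R$ with probability $(n-j)/(N-l-j)\ge q$.

Fewer than $N(1-t)$ steps then remain, and their order is uniformly random. Each changes $j-\rho i$ by $1$ or $-\rho$, and the total change is $K+\omega_l-1\ge0.9K$. By the cycle argument, the path stays outside $\mathcal R$ with conditional probability at least $0.9K/\{N(1-t)\}$. Combining this with (a),
$$\pi_l\ge1.395\,\frac{qz}m\sqrt{\frac t{1-t}}\,e^{-I}.\tag{19}$$

**(c) The gain per unit of overshoot.** Let $j\le y\le j+\omega_l$. By (5) and (7),
$$\eta(l,y)\ge\frac K{y+(K+1)/2}-\frac c{l+y+1/2}.$$
Moreover,
$$\frac{y+(K+1)/2}n\le t+\frac{\theta d}2+\frac1N+\frac1{2n}\le t+\frac1{30}\le\frac t{0.9}.$$
Thus $\eta(l,y)\ge(0.9-\theta)d/t\ge1.7\,pd/t$, and
$$\gamma_l\ge1.7\,pd\,\omega_l/t.\tag{20}$$

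**(d) The total overshoot.** Since $1<\rho<2$, the integer $m'=m/\gcd(m,n)$ is at least $2$. Any $r\le m'$ consecutive values of $\omega_l$ are distinct and differ by multiples of $1/m'$. Their sum is therefore at least $r(r-1)/(2m')$.

If $\nu\le m'$, apply this with $r=\nu$. Otherwise $W$ contains $a=\lfloor\nu/m'\rfloor\ge1$ full periods, whose sum is at least
$$\frac{a(m'-1)}2\ge\frac{(a+1)m'-2}4\ge\frac{\nu-1}4.$$
Since $\nu\le m/2$, in both cases
$$\sum_{l\in W}\omega_l\ge\frac{\nu(\nu-1)}{2m}\ge0.08m-0.8\ge0.072m.\tag{21}$$

**(e) Conclusion.** We have $\sqrt{t(1-t)}\le1/2$ and $pqzd=(z^2/N)\sqrt{pqN}$. So (18)–(21) give
$$\sum_l\pi_l\gamma_l\ge1.395\cdot1.7\cdot2\cdot0.072\cdot\sqrt{67}\,e^{-0.12}\,\frac{z^2}Ne^{-2.75z^2}\ge2.4\,\frac{z^2}Ne^{-2.75z^2}.$$

On the other hand, $Nx^2/4\ge z^2(N/M)^2\ge0.99z^2$. By (15) and (17),
$$\Delta\le\Delta':=\frac{z^2}N(2-0.99z^2),\qquad0<\Delta'<0.004.$$
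The function $(2-0.99y)e^{0.75y}$ has its maximum where $2-0.99y=1.32$, and this maximum is less than $2.21$. Hence
$$e^{-\Phi_0}-e^{-2z^2}\le1.01\,\Delta'e^{-2z^2}\le2.24\,\frac{z^2}Ne^{-2.75z^2}.$$
By (10),
$$P\le e^{-\Phi_0}-\sum_l\pi_l\gamma_l\le e^{-2z^2}.$$
This completes the proof of Theorem 2. ∎
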